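\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[title]{appendix}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Riemann problem for the chemical flooding model with three dissipative parameters: the sharp range of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Riemann problem for the chemical flooding system when shocks are selected by the joint action of capillarity, diffusion and non-equilibrium adsorption. No shape is prescribed for the flow function. We prove that a solution exists, and we find the exact range of the ratio of relaxation time to diffusion in which it is unique for all flow and capillary functions. Outside this range there may be a continuum of solutions, even for an $S$-shaped flow function. If the flow function is quasi-convex in the concentration, the solution of the basic injection problem is unique for all ratios, and the shock velocity is monotone in each of them.
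\end{abstract}

\section{Introduction}

We consider the conservation laws ($x\in\mathbb R$, $t>0$)
\begin{equation}\label{eq:cl}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0,
\end{cases}
\end{equation}
with the Riemann data
\begin{equation}\label{eq:data}
(s,c)(x,0)=\begin{cases}(s^L,c^L),&x\le0,\\ (s^R,c^R),&x>0,\end{cases}
\qquad c^L>c^R.
\end{equation}
They model the injection of a chemical solution into an oil reservoir. Here $s\in[0,1]$ is the water saturation, $c\in[0,1]$ is the concentration, $f$ is the fractional flow of water and $a$ is the adsorption isotherm. Admissible shocks are selected by the travelling waves of
\begin{equation}\label{eq:diss}
\begin{cases}
s_t+f(s,c)_x=\varepsilon_c(A(s,c)s_x)_x,\\
(cs+\alpha)_t+(cf(s,c))_x=\varepsilon_c(cA(s,c)s_x)_x+\varepsilon_dc_{xx},\\
\varepsilon_r\alpha_t=a(c)-\alpha,
\end{cases}
\end{equation}
where $\varepsilon_c$, $\varepsilon_d$, $\varepsilon_r$ measure capillarity, diffusion and the relaxation time of the adsorbed amount $\alpha$.

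For $f$ monotone in $c$, the Riemann problem was solved by Johansen \& Winther \cite{JW}, and a Kru\v zkov-type uniqueness theorem was proved by Matveenko \& Rastegaev \cite{MR}. Without monotonicity, undercompressive shocks occur and the solution depends on the ratios of the small parameters. This was observed by Entov \& Kerimov \cite{EK} and, for another regularization, by Shen \cite{Shen}; see also \cite{PPM}. Bakharev, Enin, Petrova \& Rastegaev \cite[Theorem 1]{BEPR} proved that the velocity of the concentration shock exists, is unique, and is a continuous monotone function of the dissipation ratio. They assume that $\varepsilon_d=0$ or $\varepsilon_r=0$, that $f$ is $S$-shaped in $s$, that $f$ first decreases and then increases in $c$, and that the data are $(1,1)$ and $(0,0)$. In \cite[Section 6]{BEPR} they ask what happens when these restrictions are lifted.

The closest later work is that of Petrova \& Rastegaev \cite{PR}. For $\varepsilon_r=0$ they prove uniqueness for an almost arbitrary flow function, and they classify the Riemann solutions for the flow functions of \cite{BEPR}. They also remark, without proof, that their results extend to the full system \eqref{eq:diss} \cite[Section 3.1]{PR}.

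We treat \eqref{eq:diss} with all three parameters and a general $f$. Existence and the limits of the velocity need no structural assumption. Uniqueness for general $f$ holds precisely up to an explicit value of $\varepsilon_r/\varepsilon_d$, so the remark in \cite{PR} requires a restriction. Multiple Riemann solutions with viscous profiles are known for other systems \cite{AMPZ}; here they are caused by relaxation. For $f$ quasi-convex in $c$, the conclusions of \cite[Theorem 1]{BEPR} hold for all values of the parameters and without the $S$-shape. This includes the monotone dependence on $\varepsilon_r/\varepsilon_d$ conjectured in \cite[Section 6.2]{BEPR}.

The idea of comparing two trajectories at a point where they cross comes from \cite{BEPR} and \cite[Lemma 2]{PR}. Travelling waves for a solute with diffusion and kinetic adsorption were studied by van Duijn \& Knabner \cite{DK}. The new ingredients are a sharp estimate for the dependence of such a wave on its velocity, and a deformation which produces an interval of admissible velocities whenever the comparison fails.

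Section \ref{sec:statement} fixes the assumptions and the notion of solution, and Section \ref{sec:results} states the results. In Section \ref{sec:tw} the travelling wave problem is reduced to one scalar equation. The theorems are proved in Section \ref{sec:proofs} and discussed in Section \ref{sec:disc}. Appendix \ref{ap} contains the proofs of the basic properties of trajectories.

\section{Problem statement}\label{sec:statement}

\subsection{Properties of the functions}

The substitution $c\mapsto(c-c^R)/(c^L-c^R)$, $\alpha\mapsto(\alpha-a(c^R))/(c^L-c^R)$ preserves the form of \eqref{eq:cl} and \eqref{eq:diss}, as well as all the assumptions below. We therefore take $c^L=1$, $c^R=0$. Throughout the paper $A$ is positive and Lipschitz on $[0,1]^2$, and
\begin{itemize}
\item[(F)] $f\in C^1([0,1]^2)$, $0\le f\le1$, $f(0,c)=0$, $f(1,c)=1$;
\item[(A)] $a\in C^2[0,1]$, $a(0)=0$, and $a'>0$, $a''<0$ on $(0,1)$.
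\end{itemize}
We put
\[
h=a(1),\qquad \beta=\frac{a'(1)}{h}\in[0,1),\qquad G(c)=a(c)-hc,\qquad g(s,c)=\frac{f(s,c)}{s+h}.
\]
Thus $G>0$ on $(0,1)$, $G(0)=G(1)=0$ and $G'(1)<0<G'(0)$. The next two conditions are assumed only where this is stated.
\begin{itemize}
\item[(S)] $f\in C^2$, $f_s>0$ for $0<s<1$, $f_s(0,c)=f_s(1,c)=0$, and for every $c$ there is $s^I\in(0,1)$ such that $f_{ss}>0$ on $(0,s^I)$ and $f_{ss}<0$ on $(s^I,1)$.
\item[(Q)] $f$ is quasi-convex in $c$: $f(s,c_2)\le\max\{f(s,c_1),f(s,c_3)\}$ whenever $c_1<c_2<c_3$.
\end{itemize}
Condition (S) is (F1)--(F3) of \cite{BEPR}. Condition (Q) follows from (F4) of \cite{BEPR}, and also from its weak form (F4*).

Under (S) the function $(s+h)^2g_s=(s+h)f_s-f$ equals $0$ at $s=0$, equals $-1$ at $s=1$, and has derivative $(s+h)f_{ss}$. Hence there is a continuous function $s_*(c)$ with
\begin{equation}\label{eq:unimodal}
g_s>0\ \text{ for }0<s<s_*(c),\qquad g_s<0\ \text{ for }s_*(c)<s\le1 .
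\end{equation}

Our main examples belong to the standard family
\begin{equation}\label{eq:corey}
f(s,c)=\frac{s^n}{s^n+\mu(c)(1-s)^n},\qquad n\in\{2,3\},\quad \mu\in C^2[0,1],\quad\mu>0 .
\end{equation}
These functions satisfy (S). Indeed, $f_s=nf(1-f)/(s(1-s))$, so $f_{ss}$ has the sign of $n(1-2f)-(1-2s)$. This expression is positive at $s=0$ and negative at $s=1$. At each of its zeros $f(1-f)\ge s(1-s)$, so $f_s\ge n$ and its derivative is negative.

\subsection{Solutions of the Riemann problem}

As in \cite[Proposition 1]{BEPR}, which rests on \cite[Lemma 5.1]{JW}, by a solution we mean a sequence of waves
\begin{equation}\label{eq:waves}
(s^L,1)\xrightarrow{\ s\ }(s^-,1)\xrightarrow{c\text{-shock}}(s^+,0)\xrightarrow{\ s\ }(s^R,0).
\end{equation}
An $s$-wave is the Oleinik solution of the scalar Riemann problem with fixed $c$; it may be absent. The Rankine--Hugoniot conditions for a $c$-shock with velocity $v$ are
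\begin{equation}\label{eq:RH}
g(s^-,1)=g(s^+,0)=v.
\end{equation}
The shock is \emph{compatible} with the data if all speeds in the left $s$-wave are at most $v$ and all speeds in the right one are at least $v$. Let
\[
\kappa=(\kappa_d,\kappa_r)=(\varepsilon_d/\varepsilon_c,\ \varepsilon_r/\varepsilon_c)\in\mathcal K:=[0,\infty)^2\setminus\{(0,0)\}.
\]

\begin{definition}
A velocity $v$ is \emph{admissible} for $\kappa$ if there is a compatible $c$-shock with this velocity such that \eqref{eq:diss} has a travelling wave with velocity $v$ from $(s^-,1,h)$ to $(s^+,0,0)$, with $(s,c)\in[0,1]^2$.
\end{definition}

Below $[y,z]$ is empty if $y>z$.

\begin{proposition}\label{prop:compat}
A shock satisfying \eqref{eq:RH} is compatible if and only if
\begin{align}
g(\cdot,1)\le v\ \text{ on }[s^-,s^L],&\qquad g(\cdot,1)\ge v\ \text{ on }[s^L,s^-],\tag{L}\label{L}\\
g(\cdot,0)\le v\ \text{ on }[s^R,s^+],&\qquad g(\cdot,0)\ge v\ \text{ on }[s^+,s^R].\tag{R}\label{R}
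\end{align}
In this case the solution \eqref{eq:waves} is determined almost everywhere by $v$ and the data, and
\begin{equation}\label{eq:vbounds}
\underline g:=\min_{[s^L,1]\times[0,1]}g\ \le\ v\ \le\ \max g .
\end{equation}
\end{proposition}

\begin{proof}
The last speed of the left wave is the supremum of the slopes of the chords of $f(\cdot,1)$ joining $s^-$ to the points between $s^-$ and $s^L$. Since $F(s):=f(s,1)-v(s+h)$ vanishes at $s^-$, this speed is at most $v$ exactly when \eqref{L} holds.

If $F(s^L)=0$, the relevant convex or concave envelope of $F$ is zero, and $s=s^L$ for $x<vt$. Otherwise the sign of $F(s^L)$ determines on which side of $s^L$ the point $s^-$ lies. Let $\hat s$ be the zero of $F$ nearest to $s^L$ on that side. The envelope vanishes between $\hat s$ and $s^-$, so for $x<vt$ the solution is the $s$-wave from $s^L$ to $\hat s$. The right wave is treated in the same way. Finally, \eqref{eq:vbounds} follows from \eqref{eq:RH} and \eqref{L}.
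\end{proof}

So solutions of the Riemann problem correspond one-to-one to admissible velocities.

\section{Formulation of the main results}\label{sec:results}

Let
\[
\rho=\frac{\varepsilon_r}{h\,\varepsilon_d}\in[0,\infty],\qquad
R(w)=\left(\sqrt{\frac{\beta}{1-2w}}+\sqrt{\frac{\beta}{1-2w}+\frac1{w^2}}\,\right)^{2},\quad 0<w<\frac12,
\]
and define
\begin{equation}\label{eq:thresholds}
\rho_*=\inf_{\frac h{1+h}<w<\frac12}R(w),\qquad \rho_0=\inf_{0<w<\frac12}R(w),
\end{equation}
with $\rho_*=\infty$ for $h\ge1$. Let $\Psi$ be the set of right-continuous functions $\psi\colon[0,1]\to[0,1]$ whose only discontinuities are finitely many upward jumps in $(0,1)$. Put
\[
V_0=\max_{0\le\sigma^+\le\sigma^-\le1}\min\{g(\sigma^-,1),\,g(\sigma^+,0)\},\qquad
V_\infty=\sup_{\psi\in\Psi}\ \inf_{0\le c\le1}g(\psi(c),c).
\]
Under (S) the choice $\psi=s_*$ gives $V_\infty=\min_c\max_sg(s,c)$.

The first two theorems concern the Riemann problem of \cite{BEPR}.

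\begin{theorem}\label{thm1}
Let $s^L=1$, $s^R=0$, and fix an isotherm satisfying {\rm(A)}.
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $f$, $A$ and $\kappa\in\mathcal K$ there is an admissible velocity. All admissible velocities tend to $V_0$ as $\kappa\to0$ and to $V_\infty$ as $|\kappa|\to\infty$.
\item In the sector $\rho\le\rho_*$ the admissible velocity $v(\kappa)$ is unique and continuous in $\kappa$, for all $f$ and $A$.
\item For every $\kappa$ with $\rho>\rho_*$ there are a flow function \eqref{eq:corey} with $n=2$ and a function $A\in C^1$, as close to $1$ in the uniform norm as we wish, for which a whole interval of velocities is admissible.
\item There is an absolute constant $h_0>0$ such that, if $h<h_0$ and $\kappa_d=0$, then for $A\equiv1$ and some flow function \eqref{eq:corey} with $n=3$ at least three velocities are admissible.
\end{enumerate}
\end{theorem}

\begin{remark}
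We have $4\le\rho_0\le\rho_*$, so $\varepsilon_r\le4h\varepsilon_d$ is always enough for uniqueness. If $\beta=0$ and $h<1$, then $\rho_*=4$. Since $R(1/3)<27$, we have $\rho_0<27$, and also $\rho_*<27$ if $h\le1/2$. Uniqueness in Theorem \ref{thm1} holds for all $f$, $A$ and $\kappa$ if and only if $h\ge1$.
\end{remark}

\begin{theorem}\label{thm2}
Let $s^L=1$, $s^R=0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Under {\rm(Q)} the admissible velocity $v(\kappa)$ is unique for every $\kappa\in\mathcal K$. It is continuous and non-increasing in each of $\kappa_d$ and $\kappa_r$, and $V_\infty\le v(\kappa)\le V_0$.
\item Under {\rm(Q)} and {\rm(S)} the states $s^\pm(\kappa)$ are also unique, and $v$ is strictly decreasing in each variable on the set where $v<V_0$.
\item Condition {\rm(Q)} cannot be omitted even in the sector of uniqueness: for every $\kappa$ with $\rho\le\rho_*$ there are a flow function \eqref{eq:corey} with $n=2$ and $A\in C^1$ such that $r\mapsto v(r\kappa)$ is not monotone.
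\end{enumerate}
\end{theorem}

On the two axes of $\mathcal K$, and under (F1)--(F4), this gives back the description of $v$ in \cite[Theorem 1]{BEPR}, with $v_{\min}=V_\infty$ and $v_{\max}=V_0$. We now allow general data. If $f_s>0$ for $0<s<1$, the hypothesis of the next theorem just says that $s^L>0$.

\begin{theorem}\label{thm3}
Let $s^L,s^R\in[0,1]$, and let $f>0$ on $[s^L,1]\times[0,1]$.
\begin{enumerate}[label={\rm(\alph*)}]
\item An admissible velocity exists for every $\kappa\in\mathcal K$. It is continuous on any set of $\kappa$ on which it is unique.
\item It is unique if $\rho\le\rho_0$. If $s^L=1$ or {\rm(S)} holds, it is unique for $\rho\le\rho_*$.
\item Assume {\rm(Q)}, and either $s^L\ge s^R$ or {\rm(S)}. Then it is unique for all $\kappa$ and non-increasing in $\kappa_d$ and $\kappa_r$.
\item Assume {\rm(S)}, and either {\rm(Q)} or $\rho\le\rho_*$. Let $v(\kappa)$ be the velocity for $s^L=1$, $s^R=0$. Then the admissible velocity equals
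\begin{equation}\label{eq:min}
\min\Big\{v(\kappa),\ \max_{s\le s^L}g(s,1),\ \max_{s\ge s^R}g(s,0)\Big\}.
\end{equation}
\item For every $\kappa$ with $\rho>\rho_0$ there are $f$ increasing in $s$, $A$ and data for which an interval of velocities is admissible. For $\rho>\rho_*$ this can be achieved with $f$ satisfying {\rm(Q)}.
\end{enumerate}
\end{theorem}

By (e), the constant $\rho_0$ in (b) is optimal and the second hypothesis in (c) cannot be dropped. For $\varepsilon_r=0$, uniqueness is due to \cite{PR}, under slightly stronger assumptions on $f$. The number $V_0$ and formula \eqref{eq:min} have the form of the interface fluxes known from scalar conservation laws with discontinuous flux \cite{AMG,AKR}. An effect similar to Theorem \ref{thm2}(c) is known in the theory of rate-induced tipping \cite{LNOR}.

\section{Dynamical system for travelling wave solutions}\label{sec:tw}

\subsection{Derivation of the system}

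Let $v>0$ and $\xi=(x-vt)/\varepsilon_c$. For a travelling wave, the first two equations of \eqref{eq:diss} say that $q=f-vs-As_\xi$ and $qc-v\alpha-\kappa_dc_\xi$ are constant. The conditions at $+\infty$ show that the second constant is zero, and those at $-\infty$ then give $q=vh$. With
\begin{equation}\label{eq:lambdanu}
\lambda=\kappa_d/v,\qquad \nu=h\kappa_rv,
\end{equation}
we obtain $A(s,c)s_\xi=f(s,c)-v(s+h)$ together with the closed subsystem
\begin{equation}\label{eq:calpha}
\lambda c_\xi=hc-\alpha,\qquad \nu\alpha_\xi=h(\alpha-a(c)).
\end{equation}

\subsection{The concentration profile}

The following proposition is proved in Appendix \ref{ap}.

\begin{proposition}\label{prop:omega}
Let $\lambda,\nu\ge0$ and $\lambda+\nu>0$. Up to a shift, \eqref{eq:calpha} has exactly one solution with $0\le c\le1$ going from $(1,h)$ to $(0,0)$. It satisfies $\omega\,c_\xi=-G(c)$, where the function $\omega=\omega(c;\lambda,\nu)$, $0<c<1$, has the following properties.
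\begin{enumerate}[label=\Alph*)]
\item $\max(\lambda,\nu)\le\omega\le\max(\lambda,\nu)+C\min(\lambda,\nu)$, where $C=h^{-1}\max a'$.
\item As a function of $(\lambda,\nu)$, $\omega$ is homogeneous of degree one, strictly increasing in each variable, and continuous uniformly in $c$. It is $C^2$ in $(c,\lambda,\nu)$ for $\lambda,\nu>0$.
\item Fix $\kappa$, substitute \eqref{eq:lambdanu}, and put $\vartheta=v\,\partial_v\log\omega$. Then $|\vartheta|\le1$. If $\nu\le\lambda$, then $\vartheta\le0$. If $\nu>\lambda$, then
\begin{equation}\label{eq:suptheta}
\sup_{0<c<1}\vartheta=\frac{\nu-\lambda}{\sqrt{(\nu-\lambda)^2+4\beta\lambda\nu}} .
\end{equation}
\end{enumerate}
\end{proposition}

The function $R$ comes from point C.

\begin{lemma}\label{lm:R}
Let $w=hv$. The inequality $\vartheta\,(1-w)\le w$ holds for all $c\in(0,1)$ if $1/2\le w\le1$. For $0<w<1/2$ it holds for all $c$ if and only if $\rho\le R(w)$.
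\end{lemma}

\begin{proof}
The first claim follows from $\vartheta\le1$. Let $w<1/2$, and note that $\nu/\lambda=\rho w^2$. If $\nu\le\lambda$, both conditions hold. If $\lambda=0$, both fail. In the remaining case, by \eqref{eq:suptheta}, the inequality for all $c$ means $(\nu-\lambda)^2(1-2w)\le4\beta w^2\lambda\nu$, that is,
\[
\rho-w^{-2}\le2\sqrt\rho\,\sqrt{\beta/(1-2w)} .
\]
Solving this quadratic inequality for $\sqrt\rho$ gives $\rho\le R(w)$.
\end{proof}

\subsection{General properties of trajectories}

Fix a solution $c(\zeta)\in(0,1)$ of $dc/d\zeta=-G(c)$. It does not depend on $v$ or $\kappa$, and it tends exponentially to $1$ and $0$ as $\zeta\to-\infty$ and $\zeta\to+\infty$ respectively. Since $d\xi=\omega\,d\zeta$, the equation for the saturation becomes
\begin{equation}\label{eq:H}
\phi'=H(\phi,\zeta),\qquad H(s,\zeta)=\frac{\omega}{A}\big(f-v(s+h)\big)=\frac{\omega}{A}(s+h)(g-v),
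\end{equation}
where all functions are evaluated at $c=c(\zeta)$. We call a solution $\phi\colon\mathbb R\to[0,1]$ of \eqref{eq:H} a \emph{profile} for $(v,\kappa)$. The next proposition is also proved in Appendix \ref{ap}.

\begin{proposition}\label{prop:traj}
\begin{enumerate}[label=\Alph*)]
\item (Barriers.) Let $g(\sigma,c(\zeta))>v$ for all $\zeta$ in some interval. A solution which is $\ge\sigma$ at a point of this interval is $>\sigma$ at all later points of it. The same holds with these three inequalities reversed.
\item Every profile has limits $s^\pm=\phi(\pm\infty)$, and they satisfy \eqref{eq:RH}. Hence $v$ is admissible if and only if some profile satisfies \eqref{L} and \eqref{R}.
\item Let $v_n\to v>0$ and $\kappa_n\to\kappa\in\mathcal K$. Suppose that either every $v_n$ is admissible for $\kappa_n$, or equation \eqref{eq:H} for $(v_n,\kappa_n)$ has a solution $\phi_n\colon[-T_n,T_n]\to[0,1]$ going from $s^L$ to $s^R$, where $T_n\to\infty$. Then $v$ is admissible for $\kappa$.
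\end{enumerate}
\end{proposition}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec:proofs}

\subsection{Existence and limits}

Extend $H$ to all $s\in\mathbb R$ so that it does not depend on $s$ for $s\le0$ and for $s\ge1$. Let $\phi$ solve \eqref{eq:H} with $\phi(-T)=s^L$, and put $D_T(v)=\phi(T)-s^R$. This is a continuous function of $v>0$.

\begin{lemma}\label{lm:shoot}
Let $0<v_1<v_2$, and let $D_T(v_1)D_T(v_2)<0$ for all large $T$. Then $[v_1,v_2]$ contains an admissible velocity. Moreover, as $T\to\infty$, we have $D_T(v)\to+\infty$ if $0<v<\underline g$, and $D_T(v)\to-\infty$ if $v>\max g$.
\end{lemma}

\begin{proof}
Choose $v_T\in[v_1,v_2]$ with $D_T(v_T)=0$. We have $H<0$ for $s\le0$, while for $s\ge1$ the sign of $H$ is that of $1-v_T(1+h)$ for all $\zeta$. So a solution cannot leave $[0,1]$ and come back, and Proposition \ref{prop:traj}C applies. If $v<\underline g$, then $H$ is bounded below by a positive constant for $s\ge s^L$. If $v>\max g$, then $H$ is bounded above by a negative constant.
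\end{proof}

Under the hypothesis of Theorem \ref{thm3} we have $\underline g>0$, so an admissible velocity exists. Continuity follows from uniqueness, \eqref{eq:vbounds} and Proposition \ref{prop:traj}C. This proves Theorem \ref{thm3}(a). The next lemma completes Theorem \ref{thm1}(a).

\begin{lemma}\label{lm:limits}
Let $s^L=1$, $s^R=0$, and let $v_n$ be admissible for $\kappa_n$. If $\kappa_n\to0$, then $v_n\to V_0$. If $|\kappa_n|\to\infty$, then $v_n\to V_\infty$.
\end{lemma}

\begin{proof}
Let $\phi_n$ be the profiles. Passing to a subsequence, we may assume that $v_n\to v>0$ and $s_n^\pm\to s^\pm$. For these data \eqref{L} and \eqref{R} read
\begin{equation}\label{eq:LR10}
g(\sigma,1)>v_n\ \Rightarrow\ \sigma<s_n^-,\qquad g(\sigma,0)>v_n\ \Rightarrow\ \sigma>s_n^+ .
\end{equation}

\emph{The case $\kappa_n\to0$.} By Proposition \ref{prop:omega}A, $\sup\omega_n\to0$, so we may assume that $\phi_n$ tends to a constant $\bar s$ locally uniformly. Suppose that $v<V_0$. By continuity there are $\sigma^+<\sigma^-$ with $g(\sigma^-,1)>v$ and $g(\sigma^+,0)>v$. By \eqref{eq:LR10} and the barrier property, there is $T$ such that $\phi_n(-T)>\sigma^-$ and $\phi_n(T)<\sigma^+$ for all large $n$. This contradicts the convergence to a constant. Thus $v\ge V_0$.

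If $s^-<\sigma<\bar s$, then $\phi_n$ first reaches the level $\sigma$ at times tending to $-\infty$, with $\phi_n'\ge0$. Hence $g(\sigma,1)\ge v$. It follows that $g(\max\{s^-,\bar s\},1)\ge v$ in all cases. Likewise $g(\min\{s^+,\bar s\},0)\ge v$. Thus $v\le V_0$.

\emph{The case $|\kappa_n|\to\infty$.} Now $\inf\omega_n\to\infty$. Suppose that $v<V_\infty$. Then $\inf_cg(\psi(c),c)>v$ for some $\psi\in\Psi$, which we may take piecewise linear. The function $\psi(c(\zeta))$ jumps only downwards and has a bounded derivative between the jumps, while $H_n\to+\infty$ uniformly on its graph. By \eqref{eq:LR10}, $\phi_n$ starts above this graph, so for large $n$ it stays above. Then $s_n^+\ge\psi(0)$, contrary to \eqref{eq:LR10}. Thus $v\ge V_\infty$.

Finally, fix $\eta>0$ and regard $\phi_n$ as a continuous function of $c\in[0,1]$. On each component $(c_1,c_2)$ of the set $\{c: g(\phi_n(c),c)<v_n-\eta\}$ we have $d\phi_n/dc\ge C_1\eta\inf\omega_n$, with $C_1>0$ independent of $n$. So the lengths of the components tend to zero uniformly. By uniform continuity, for each $n$ only finitely many of them contain a point where $g(\phi_n(c),c)<v_n-2\eta$. On each of these replace $\phi_n$ by the constant $\phi_n(c_1)$. We obtain $\psi_n\in\Psi$ with $g(\psi_n(c),c)\ge v_n-2\eta$ for large $n$. Thus $v\le V_\infty$.
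\end{proof}

\subsection{Uniqueness}

Let $\phi_1,\phi_2$ be profiles for $(v_1,\kappa_1)$ and $(v_2,\kappa_2)$, where $v_1<v_2$. We say that they \emph{cross} if
\[
s_2^-<s_1^-\qquad\text{and}\qquad s_1^+<s_2^+ .
\]

\begin{lemma}\label{lm:order}
If $\phi_1$ and $\phi_2$ are compatible with the same data, then they cross.
\end{lemma}

\begin{proof}
By \eqref{eq:RH}, $s_1^-\ne s_2^-$. Suppose that $s_1^-<s_2^-$, and let $\sigma$ be the point of $[s_1^-,s_2^-]$ nearest to $s^L$. Then \eqref{eq:RH} and \eqref{L} give $v_2\le g(\sigma,1)\le v_1$, which is impossible. If $s_2^+\le s_1^+$, the point of $[s_2^+,s_1^+]$ nearest to $s^R$ gives the same contradiction.
\end{proof}

\begin{lemma}\label{lm:sector}
Let $\kappa_1=\kappa_2$. The profiles do not cross if $\rho\le\rho_0$, or if $\rho\le\rho_*$ and $v_1\ge1/(1+h)$.
\end{lemma}

\begin{proof}
Let $v_1<v<v_2$. Then $w=hv<1$, since $g\le1/h$. We have
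\begin{equation}\label{eq:Hv}
v\,\partial_vH=\frac\omega A\Big[\vartheta f-(1+\vartheta)\,v(s+h)\Big].
\end{equation}
If $-1\le\vartheta\le0$, the bracket is non-positive. If $\vartheta>0$, it is at most $\vartheta(1-w)-w$, which is non-positive by Lemma \ref{lm:R} and \eqref{eq:thresholds}. Thus $H_2\le H_1$ everywhere. By the comparison principle, if $\phi_2<\phi_1$ near $-\infty$, then $\phi_2\le\phi_1$ on $\mathbb R$.
\end{proof}

If $s^L=1$, then $v_1\ge\underline g=1/(1+h)$. If (S) holds and the profiles cross, then $s_2^-<s_1^-$ and $g(s_2^-,1)>g(s_1^-,1)$, so \eqref{eq:unimodal} again gives $v_1\ge g(1,1)=1/(1+h)$. Hence Lemmas \ref{lm:order} and \ref{lm:sector} prove Theorem \ref{thm3}(b), and with it Theorem \ref{thm1}(b).

\subsection{Monotonicity}

\begin{lemma}\label{lm:Q}
Assume {\rm(Q)}, and let $\kappa_1\le\kappa_2$ componentwise. Under {\rm(S)} the profiles do not cross. Without {\rm(S)}, they cannot both be compatible with data such that $s^L\ge s^R$.
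\end{lemma}

\begin{proof}
In view of Lemma \ref{lm:order}, in both cases we may suppose that the profiles cross. Let $\zeta_0=\inf\{\zeta:\phi_2(\zeta)>\phi_1(\zeta)\}$, $s_0=\phi_1(\zeta_0)=\phi_2(\zeta_0)$ and $c_0=c(\zeta_0)$. By Proposition \ref{prop:omega}B,C, the product $v\omega$ is non-decreasing in $v$, $\kappa_d$ and $\kappa_r$. Writing
\[
H_i=\frac{s+h}{A}\,v_i\omega_i\Big(\frac g{v_i}-1\Big),
\]
we see that $H_2\le H_1$ where $g<v_2$, and $H_2=0<H_1$ where $g=v_2$. So $H_2\le H_1$ in a neighbourhood of $\{g\le v_2\}$, and the comparison principle gives $g(s_0,c_0)>v_2$. By (Q), at least one of the following two cases occurs.

\emph{Case 1: $g(s_0,c)>v_2$ for all $c\ge c_0$.} The barrier $s_0$ gives $s_2^-<s_1^-<s_0$. At these three points $g(\cdot,1)$ is smallest at the middle one, which is impossible under (S).

Suppose instead that both profiles are compatible and $s^L\ge s^R$. Put $\sigma=\max\{s_1^-,s^L\}$. By \eqref{L} for $\phi_1$ we have $s_2^-<\sigma<s_0$ and $g(\sigma,1)\le v_1$. The profile $\phi_2$ reaches the level $\sigma$ from below at some $\zeta_1<\zeta_0$, so $g(\sigma,c(\zeta_1))\ge v_2$. By (Q), $g(\sigma,c)\ge v_2$ for all $c\le c(\zeta_1)$. Hence $\phi_1>\sigma$ on $[\zeta_0,\infty)$. Thus $s^R\le\sigma\le s_1^+$ and $g(\sigma,0)>v_1$, which contradicts \eqref{R}.

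\emph{Case 2: $g(s_0,c)>v_2$ for all $c\le c_0$.} Now $s_0<s_1^+<s_2^+$, which is again impossible under (S). For compatible profiles put $\sigma=\min\{s_1^+,s^R\}$. By \eqref{R} for $\phi_1$ we have $s_0<\sigma<s_2^+$ and $g(\sigma,0)\le v_1$. The profile $\phi_2$ reaches $\sigma$ from below at some $\zeta_1>\zeta_0$, and (Q) gives $g(\sigma,c)\ge v_2$ for all $c\ge c(\zeta_1)$. Hence $\phi_1<\sigma$ on $(-\infty,\zeta_0]$. Thus $s_1^-\le\sigma\le s^L$ and $g(\sigma,1)>v_1$, which contradicts \eqref{L}.
\end{proof}

Lemmas \ref{lm:order} and \ref{lm:Q} prove Theorem \ref{thm3}(c). Together with Theorem \ref{thm3}(a) and Lemma \ref{lm:limits}, this gives Theorem \ref{thm2}(a).

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
By \eqref{eq:unimodal}, \eqref{L} and \eqref{R}, $s^-$ is the largest root of $g(\cdot,1)=v$ and $s^+$ is the smallest root of $g(\cdot,0)=v$. So these states are unique.

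Suppose that the same $v<V_0$ is admissible for $\kappa_1\le\kappa_2$, $\kappa_1\ne\kappa_2$, with profiles $\phi_1,\phi_2$. Since $v<V_0$, we have $s^+<s^-$ and $g_s(s^-,1)<0<g_s(s^+,0)$. Next, $\phi_2'\le0$. Indeed, suppose that $g>v$ at a point $(s_0,c_0)$ of this profile. Then (Q) and the barrier property give either $s^-\le s_0$ and $g(s_0,1)>v$, or $s^+\ge s_0$ and $g(s_0,0)>v$. Both contradict compatibility.

The difference $z=\phi_2-\phi_1$ vanishes at $\pm\infty$ and satisfies
\[
z'=Bz+(1-\omega_1/\omega_2)\,\phi_2',
\]
where $B=(H_1(\phi_2,\zeta)-H_1(\phi_1,\zeta))/z$, and $B=0$ where $z=0$. The function $B$ is bounded. By \eqref{eq:RH} and the signs of $g_s$ at $s^\pm$, it is non-positive near $-\infty$ and non-negative near $+\infty$. Hence $z\exp(-\int_0^\zeta B)$ vanishes at $\pm\infty$. But $\omega_1<\omega_2$ and $\phi_2$ is not constant, so this function is non-increasing and not constant. This is a contradiction.
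\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(d)]
Let $v$ be admissible for the given data, and denote the two maxima in \eqref{eq:min} by $g^L$ and $g^R$. From \eqref{eq:RH}, \eqref{L} and \eqref{R} we get $v\le g^L$ and $v\le g^R$. If $v>v(\kappa)$, the two profiles cross, as in \eqref{eq:LR10}. This contradicts Lemma \ref{lm:sector} or Lemma \ref{lm:Q}, so $v\le v(\kappa)$.

Now let $v<g^L$ and $v<g^R$. There is $\sigma\le s^L$ with $g(\sigma,1)>v$. By \eqref{L}, $s^->\sigma$, and so by \eqref{eq:unimodal} $g(\cdot,1)\le v$ on $[s^-,1]$. In the same way $g(\cdot,0)\le v$ on $[0,s^+]$. Thus $v$ is admissible for the data $s^L=1$, $s^R=0$, and $v=v(\kappa)$.
\end{proof}

\subsection{Sharpness}

Fix $\kappa\in\mathcal K$, $v_0\in(0,1/h)$ and $M\ge0$. For small $\tau$ put $v_\tau=v_0+\tau$ and $\kappa_\tau=e^{M\tau}\kappa$. Let $\omega_\tau$ and $H_\tau$ correspond to $(v_\tau,\kappa_\tau)$ and $A\equiv1$. A dot denotes $\partial_\tau$ at $\tau=0$. By the homogeneity of $\omega$,
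\begin{equation}\label{eq:Hdot}
\dot H=\omega_0\Big[\Big(M+\frac{\vartheta}{v_0}\Big)\big(f-v_0(s+h)\big)-(s+h)\Big].
\end{equation}
We first show that one point of a profile with $\dot H>0$ is enough to produce a family of profiles.

\begin{lemma}\label{lm:deform}
Let $f\in C^2$ be independent of $c$ near $c=0$ and near $c=1$. Let $\phi\colon\mathbb R\to(0,1)$ solve $\phi'=H_0(\phi,\zeta)$ and be constant near $\pm\infty$. Assume that
\[
g_s(s^-,1)<0<g_s(s^+,0),\qquad \dot H(\phi(\zeta_0),\zeta_0)>0\quad\text{for some }\zeta_0 .
\]
Let $s^-_\tau$ and $s^+_\tau$ be the roots of $g(\cdot,1)=v_\tau$ and $g(\cdot,0)=v_\tau$ near $s^-$ and $s^+$. Then there is $A\in C^1$, arbitrarily close to $1$ in the uniform norm, such that for all small $\tau$ there is a profile for $(v_\tau,\kappa_\tau)$ from $s_\tau^-$ to $s_\tau^+$.
\end{lemma}

\begin{proof}
By \eqref{eq:Hdot}, $\dot H<0$ wherever $H_0=0$. In particular $\phi'(\zeta_0)\ne0$. Let $\zeta_-<\zeta_0<\zeta_+$ be the infimum and the supremum of $\{\phi'\ne0\}$. A family of solutions of $\psi_\tau'=H_\tau(\psi_\tau,\zeta)$ with $\psi_0=\phi$ satisfies the linear equation
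\begin{equation}\label{eq:var}
\dot\psi'=\partial_sH_0(\phi,\zeta)\,\dot\psi+\dot H(\phi,\zeta).
\end{equation}
We use five such families, all of class $C^2$ in $(\tau,\zeta)$.
\begin{itemize}
\item $\psi^1_\tau$ equals $s^-_\tau$ near $-\infty$, so $\dot\psi^1<0$ there. Since $\dot H(\phi,\zeta)<0$ for $\zeta\le\zeta_-$, we have $\dot\psi^1<0$ up to $\zeta_-$ and slightly beyond.
\item $\psi^2_\tau$ has $\dot\psi^2<0$ on $[\zeta_-,\zeta_0]$. This is achieved by taking a sufficiently negative initial value in \eqref{eq:var}.
\item $\psi^3_\tau$ satisfies $\psi^3_\tau(\zeta_0)=\phi(\zeta_0)$. Near $\zeta_0$ the sign of $\dot\psi^3$ is that of $\zeta-\zeta_0$.
\item $\psi^4_\tau$ has $\dot\psi^4>0$ on $[\zeta_0,\zeta_+]$.
\item $\psi^5_\tau$ equals $s^+_\tau$ near $+\infty$. As for $\psi^1$, we have $\dot\psi^5>0$ on $[\zeta_+,\infty)$ and slightly before $\zeta_+$.
\end{itemize}
Hence there are disjoint compact intervals $J_1<J_2<J_3<J_4$ such that $\phi'\ne0$ and $\dot\psi^j\dot\psi^{j+1}>0$ on $J_j$. Let $\Phi_\tau$ coincide with $\psi^1_\tau,\dots,\psi^5_\tau$ on the five complementary intervals, and let
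\[
\Phi_\tau=(1-\chi_j)\psi^j_\tau+\chi_j\psi_\tau^{j+1}\quad\text{on }J_j .
\]
Here $\chi_j(\zeta)\in[0,1]$ is smooth, equals $0$ near the left end of $J_j$ and equals $1$ near the right end.

On $J=\bigcup J_j$ we have $\dot\Phi\ne0$ and $\Phi_0'=\phi'\neq0$. So for small $\tau_0$ the map $(\tau,\zeta)\mapsto(\Phi_\tau(\zeta),c(\zeta))$ is a $C^2$ embedding of $[-\tau_0,\tau_0]\times J$ into $(0,1)^2$. On this set the function
\[
\widetilde A(\tau,\zeta)=H_\tau(\Phi_\tau(\zeta),\zeta)/\Phi_\tau'(\zeta)
\]
is $C^1$. It equals $1$ for $\tau=0$ and for $\zeta$ near the ends of each $J_j$. Take a smooth cut-off $\chi_0$ supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Define $A=1+\chi_0(\tau/\tau_0)(\widetilde A-1)$ on the image of the embedding, and $A=1$ elsewhere. Then $A\in C^1$ and $|A-1|=O(\tau_0)$. For $|\tau|\le\tau_0/2$ we have $A\Phi_\tau'=H_\tau(\Phi_\tau,\zeta)$ on $\mathbb R$, as required.
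\end{proof}

Put $w=hv_0$, and suppose that for some $\zeta_0$
\begin{equation}\label{eq:bad}
\big(Mv_0+\vartheta(c(\zeta_0))\big)(1-w)>w .
\end{equation}
By \eqref{eq:Hdot}, there are then $y_0\in(w,1)$ and $\delta_0>0$, independent of $f$, such that
\begin{equation}\label{eq:corner}
\dot H(s,\zeta_0)>0\qquad\text{whenever }s\le\delta_0\text{ and }f(s,c(\zeta_0))\ge y_0 .
\end{equation}

\begin{lemma}\label{lm:reference}
Assume \eqref{eq:bad}. Then there are a flow function $f$, with $f_s>0$ for $0<s<1$, and a profile $\phi$ which satisfy the hypotheses of Lemma \ref{lm:deform}. If $v_0>1/(1+h)$, then $f$ can be taken of the form \eqref{eq:corey} with $n=2$.
\end{lemma}

\begin{proof}
We look for $f=K/(K+\mu(c)(1-K))$ with an increasing function $K(s)$. Then
\[
f_s=f(1-f)\frac{K'}{K(1-K)} .
\]
If $v_0>1/(1+h)$, take $K=s^2/(s^2+(1-s)^2)$, which gives \eqref{eq:corey}, and take $s^-$ slightly smaller than $1/v_0-h\in(0,1)$. Otherwise take $s^-=1/2$, and modify the same $K$ near $1/2$, keeping it smooth with $K'>0$, so that $K(1/2)=1/2$ and $K'(1/2)<v_0$. In both cases $v_0(s^-+h)<1$, and $f(s^-,1)=v_0(s^-+h)$ implies $f_s(s^-,1)<v_0$.

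Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le\chi'(0)=1$. Let $q_0=\omega_0(c(\zeta_0))\,(y_0-w)$. For small $\delta>0$ put
\[
\phi(\zeta)=s^--(s^--\delta)\,\chi\big(\delta(\zeta-\zeta_0)+2\big)+\delta\,\chi\Big(\frac{q_0(\zeta-\zeta_0)}{\delta}\Big),\qquad
y=v_0(\phi+h)+\frac{\phi'}{\omega_0}.
\]
So $\phi$ decreases slowly from $s^-$ to $\delta$, and later rises to $s^+=2\delta$ in the interval $|\zeta-\zeta_0|\le\delta/q_0$. Outside this interval $w-O(\delta)\le y\le v_0(s^-+h)$. Inside it $w<y\le y_0+o(1)$ as $\delta\to0$. Hence $0<y<1$ for small $\delta$, and we may define
\[
\mu(c(\zeta))=\frac{K(\phi)\,(1-y)}{(1-K(\phi))\,y}.
\]
This function is positive, $C^2$, and constant near $c=0$ and near $c=1$. It gives $f(\phi(\zeta),c(\zeta))=y(\zeta)$, so $\phi'=H_0(\phi,\zeta)$. We have $y(\zeta_0)\ge y_0$ and $\phi(\zeta_0)\le2\delta$, so \eqref{eq:corner} applies. Finally, $f(s^+,0)\to w\in(0,1)$ as $\delta\to0$, and hence $f_s(s^+,0)\to\infty$. Since $g_s$ has the sign of $f_s-v_0$ at $s^\pm$, all the hypotheses hold.
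\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}(c) and \ref{thm2}(c)]
Let $v_0>1/(1+h)$, and assume \eqref{eq:bad}. Lemmas \ref{lm:reference} and \ref{lm:deform} give $f$ of the form \eqref{eq:corey}, a function $A$, and profiles from $s^-_\tau$ to $s^+_\tau$. By \eqref{eq:unimodal} these profiles are compatible with $s^L=1$, $s^R=0$. Thus $v_0+\tau$ is admissible for $e^{M\tau}\kappa$ for all small $\tau$.

If $\rho>\rho_*$, choose $w\in(h/(1+h),1/2)$ with $\rho>R(w)$. By Lemma \ref{lm:R}, \eqref{eq:bad} holds with $M=0$ for some $\zeta_0$. This proves Theorem \ref{thm1}(c).

If $\rho\le\rho_*$, choose any $w\in(h/(1+h),1)$ and take $M>0$ so large that \eqref{eq:bad} holds. Then $r\mapsto v(r\kappa)$ is strictly increasing near $r=1$. If it were monotone, Lemma \ref{lm:limits} would give $V_0<V_\infty$. But for \eqref{eq:corey} one of the functions $g(\cdot,0)$, $g(\cdot,1)$ lies below the other, so
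\[
V_0\ge\min\{\max g(\cdot,0),\max g(\cdot,1)\}\ge V_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(e)]
The profiles of Lemma \ref{lm:deform} are compatible with the data $s^L=s^-$, $s^R=s^+$, because $g(\cdot,1)$ decreases near $s^-$ and $g(\cdot,0)$ increases near $s^+$. If $\rho>\rho_0$, then \eqref{eq:bad} holds with $M=0$ for some $w\in(0,1/2)$. Lemmas \ref{lm:reference} and \ref{lm:deform} give the first claim.

Now let $\rho>\rho_*$. Take $M=0$ and $v_0>1/(1+h)$ satisfying \eqref{eq:bad}, and put $\ell(s)=v_0(s+h)$. Choose $s^+\in(0,1)$ with $y_0<\ell(s^+)<(1+y_0)/2$. Choose $s^-=\delta>0$ so small that $2\delta<\min\{\delta_0,s^+\}$ and $y_0+\ell(\delta)>2\ell(2\delta)$. Take smooth increasing functions $f_0,f_1$ from $[0,1]$ onto $[0,1]$ such that
\begin{align*}
&f_0(s^+)=\ell(s^+),&&f_0'(s^+)>v_0,&&f_0(\delta)>y_0,\\
&f_1(\delta)=\ell(\delta),&&f_1'(\delta)<v_0,&&f_1(2\delta)>2\ell(s^+)-y_0 .
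\end{align*}
Then $\bar f=(f_0+f_1)/2$ satisfies $\bar f>\ell$ on $[s^-,s^+]$ and $\bar f(2\delta)>y_0$. So the solution of $\psi'=\omega_0\,(\bar f(\psi)-\ell(\psi))$, $\psi(\zeta_0)=2\delta$, crosses the levels $s^-$ and $s^+$ transversally at finite times.

Let $f=\chi f_1+(1-\chi)f_0$. Here $\chi$ is a smooth non-increasing function of $\zeta$, and hence a function of $c$. It falls from $1$ to $1/2$ on $[\zeta_1-\eta,\zeta_1]$ and from $1/2$ to $0$ on $[\zeta_2,\zeta_2+\eta]$, where $\zeta_1<\zeta_0<\zeta_2$. The solution of $\phi'=H_0(\phi,\zeta)$, $\phi(\zeta_0)=2\delta$, satisfies
\[
\phi(\zeta_1-\eta)=\psi(\zeta_1)+O(\eta),\qquad \phi(\zeta_2+\eta)=\psi(\zeta_2)+O(\eta).
\]
For small $\eta$, the intermediate value theorem gives $\zeta_1,\zeta_2$ for which these values are $s^-$ and $s^+$. Then $\phi$ is constant near $\pm\infty$, and by \eqref{eq:corner} Lemma \ref{lm:deform} applies. For each fixed $s$ the function $f$ is monotone in $c$, so (Q) holds.
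\end{proof}

\subsection{An example with constant capillary function}

\begin{proof}[Proof of Theorem \ref{thm1}(d)]
For $\kappa_d=0$ and $A\equiv1$, in the variable $\theta=h\kappa_r\zeta$ equation \eqref{eq:H} reads
\begin{equation}\label{eq:const}
ds/d\theta=v\big(f-v(s+h)\big).
\end{equation}
We take $f$ from \eqref{eq:corey} with $n=3$, and prescribe $\mu$ as a smooth positive function of $\theta$ equal to $\epsilon$ outside an interval $[-T_1,T_2]$. For any $a$ and $\kappa_r$ this defines $\mu\in C^2[0,1]$.

First put $h=0$ in \eqref{eq:const} and let $v\in\{2,4\}$. For $\mu=\epsilon$ small, $f-vs$ has two simple zeros $s_1(v)<s_2(v)$ in $(0,1]$ and is positive between them. Moreover, $s_2(v)<1/v$ and $s_1(v)\sim\sqrt{\epsilon v}$ as $\epsilon\to0$. Put $T_2=\sqrt{\epsilon/3}$. The solution with $s(-T_1)=s_2(v)$ satisfies
\[
s(T_2)=s_2(v)e^{-v^2(T_1+T_2)}+v\int_{-T_1}^{T_2}e^{-v^2(T_2-\theta)}f\,d\theta .
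\]
If $f$ were $0$ on $(-T_1,0)$ and $1$ on $(0,T_2)$, the last term would equal $(1-e^{-v^2T_2})/v\sim v\sqrt{\epsilon/3}$. So we can fix $\epsilon$ small, and then $T_1$ large, such that in this limiting case
\begin{equation}\label{eq:signs}
s(T_2)<s_1(v)\ \text{ for }v=2,\qquad s(T_2)>s_1(v)\ \text{ for }v=4 .
\end{equation}
Whatever $\mu$ is, on $[-T_1,T_2]$ the solution stays in $[s_2(v)e^{-v^2(T_1+T_2)},1/v]\subset(0,1)$. On this interval $f\to0$ uniformly as $\mu\to\infty$, and $f\to1$ uniformly as $\mu\to0$. Hence \eqref{eq:signs} holds for a smooth $\mu$ which is very large on most of $(-T_1,0)$ and very small on most of $(0,T_2)$. Fix such a $\mu$. By continuity there are $h_0,\eta\in(0,1)$ such that the zeros $s_1,s_2$ and the inequalities \eqref{eq:signs} persist for $0<h<h_0$ and for $v\in[2,2+\eta]$, $v\in[4,4+\eta]$ respectively.

For these $h$ and $v$, and $\mu=\epsilon$, \eqref{eq:unimodal} shows that $H<0$ outside $[s_1,s_2]$. So as $T\to\infty$, the value at $\theta=-T_1$ of the solution defining $D_T(v)$ tends to $s_2(v)$. By \eqref{eq:signs}, for large $T$ we have $D_T<0$ at $v=2$ and $v=2+\eta$, and $D_T>0$ at $v=4$ and $v=4+\eta$. By Lemma \ref{lm:shoot}, each of the intervals $(0,2]$, $[2+\eta,4]$ and $[4+\eta,\infty)$ contains an admissible velocity.
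\end{proof}

\section{Discussions and generalizations}\label{sec:disc}

\subsection{A test for a given flow function}

Non-uniqueness requires a strong dependence of $f$ on $c$. The bracket in \eqref{eq:Hv} equals $(s+h)\big(\vartheta\,(g-v)-v\big)$, so it is non-positive wherever $g\le2v$. For $s^L=1$, $s^R=0$, the barrier property shows that every admissible velocity is at least $\max_s\min_cg$. Hence the proof of Lemma \ref{lm:sector} gives uniqueness for all $A$ and $\kappa$ whenever
\[
\max_{s,c}g\le2\max_s\min_cg .
\]

\subsection{Milder assumptions on the isotherm}

For solutions of the form \eqref{eq:waves}, the proofs of existence, uniqueness, monotonicity and the limits use only that $a\in C^2$, $a(0)=0$, $a'\ge0$, $G>0$ on $(0,1)$ and $G'(1)<0<G'(0)$. One has to put $\beta=h^{-1}\min a'$, and \eqref{eq:suptheta} becomes an upper bound. The thresholds remain sharp whenever $a'$ attains its minimum at $c=1$.

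\subsection{Remaining questions}

The constant $\rho_*$ is sharp in the class of all capillary functions. Theorem \ref{thm1}(d) shows that uniqueness can fail for $A\equiv1$ as well, but we have not determined the threshold for a prescribed $A$. Our results concern admissibility by travelling waves. They do not address the stability of these waves, or the convergence of solutions of the Cauchy problem for \eqref{eq:diss}.

\begin{appendices}
\section{}\label{ap}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
Put $m=\lambda\nu/h$ and $b=\lambda+\nu$. If $m=0$, then \eqref{eq:calpha} reduces to $bc_\xi=-G(c)$. So $\omega=b$, with $\vartheta=1$ if $\lambda=0$ and $\vartheta=-1$ if $\nu=0$. From now on let $m>0$. In this proof a prime denotes $d/dc$.

\emph{Step 1: the trajectory.} With $p=-c_\xi$ we have $\alpha=hc+\lambda p$, and \eqref{eq:calpha} becomes
\[
c_\xi=-p,\qquad mp_\xi=bp-G(c).
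\]
The origin is a saddle, so the required solution must be the branch of its stable manifold lying in $c>0$. This branch is a graph $p(c)$, and
\begin{equation}\label{eq:p}
\omega:=\frac Gp=mp'+b .
\end{equation}
By the stable manifold theorem, $p$ is $C^2$ in $(c,\lambda,\nu)$ up to $c=0$, and $p'(0)$ is the positive root of $mu^2+bu=G'(0)$. By \eqref{eq:p}, $p$ increases where $p<G/b$ and decreases where $p>G/b$. So it extends to $(0,1)$ as a positive bounded function.

\emph{Step 2: bounds for $p'$.} Let
\[
\gamma=-\min G'=h(1-\beta),\qquad \Delta=\sqrt{b^2-4m\gamma}=\sqrt{(\nu-\lambda)^2+4\beta\lambda\nu},\qquad k=\frac{b-\Delta}{2m}.
\]
Thus $k>0$ is the smaller root of $mk^2-bk+\gamma=0$. The function $u=p'$ satisfies
\[
mp\,u'=G'-mu^2-bu .
\]
At $u=-k$ the right-hand side equals $G'+\gamma\ge0$. Since $u(0)>0$, comparison gives $u>-k$ on $[0,1)$. Let $\bar k>0$ solve $m\bar k^2+b\bar k=\max G'$. Then $u(0)\le\bar k$, and $u'<0$ wherever $u>\bar k$. So $u\le\bar k\le b^{-1}\max G'$. As $\Delta\ge|\nu-\lambda|$, we obtain
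\begin{equation}\label{eq:pbounds}
-\min(\lambda,\nu)\le-mk<mp'\le h^{-1}\min(\lambda,\nu)\max G' .
\end{equation}
With \eqref{eq:p} this proves A, and the lower bound is strict for $m>0$. In particular $p=G/\omega\to0$ as $c\to1$, so the trajectory does come from $(c,\alpha)=(1,h)$.

\emph{Step 3: dependence on the parameters.} Homogeneity follows by rescaling $\xi$. Put $E=2mp'+b$. By \eqref{eq:pbounds}, $E>\Delta$, and $E$ is the sum of the positive functions $mp'+\lambda$ and $mp'+\nu$. Let $z=\lambda\partial_\lambda\log\omega=-\lambda\partial_\lambda\log p$. This function is bounded near $c=0$, and differentiating \eqref{eq:p} gives
\[
mp\,z'+Ez=mp'+\lambda .
\]
The integrating factor $W(c)=\exp\int_{1/2}^cE/(mp)$ is increasing, and $W(0+)=0$. Write $\langle F\rangle(c)=W(c)^{-1}\int_0^cF\,dW$ for the corresponding average. Solving for $z$, and arguing in the same way for $\nu$, we get
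\[
\lambda\partial_\lambda\log\omega=\Big\langle\frac{mp'+\lambda}{E}\Big\rangle\in(0,1),\qquad
\nu\partial_\nu\log\omega=\Big\langle\frac{mp'+\nu}{E}\Big\rangle\in(0,1).
\]
This gives the monotonicity and the uniform continuity in B for $\lambda,\nu>0$. They extend to the axes by A and the strictness of its lower bound. By \eqref{eq:lambdanu},
\[
\vartheta=(\nu\partial_\nu-\lambda\partial_\lambda)\log\omega=(\nu-\lambda)\langle1/E\rangle .
\]
So $|\vartheta|<1$ and $\vartheta$ has the sign of $\nu-\lambda$. For $\nu>\lambda$ we also have $\vartheta<(\nu-\lambda)/\Delta$.

\emph{Step 4: the last bound is attained as $c\to1$.} Let $\nu>\lambda$, so that $\Delta>0$. Since $p'>-k$ and $p(1)=0$, the ratio $r=p/(1-c)$ lies in $(0,k)$. By \eqref{eq:p},
\[
m(1-c)\,rr'=mr^2-br+\frac{G}{1-c}.
\]
By concavity $\gamma=-G'(1)$, so the last term tends to $\gamma$. Hence for every $\eta>0$ the quantity $(1-c)r'$ exceeds a positive constant whenever $r\le k-\eta$ and $c$ is close to $1$. Since $(1-c)^{-1}$ is not integrable, $r\to k$. Then $mp'=G/p-b\to\gamma/k-b=-mk$, so $E\to\Delta$. Also $W\to\infty$, because $E/(mp)>\Delta/(mk(1-c))$. Therefore $\langle1/E\rangle\to1/\Delta$, which proves \eqref{eq:suptheta}.
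\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:traj}]
A) This holds because $H$ has the sign of $g-v$.

B) Consider $\zeta\to+\infty$, and suppose that the interval $I=(\liminf\phi,\limsup\phi)$ is not empty. Each level in $I$ is crossed in both directions at arbitrarily large times, so $g(\cdot,0)=v$ on $I$ by A. Then $|\phi'|\le C_2\,c(\zeta)$ whenever $\phi\in I$. This bound is integrable, so $\phi$ cannot traverse a subinterval of $I$ infinitely often, a contradiction. Thus the limit exists. It satisfies \eqref{eq:RH}, since otherwise $\phi'$ would stay away from zero. The case $\zeta\to-\infty$ is the same.

C) In the first case let $\phi_n$ be compatible profiles. By Proposition \ref{prop:omega}, $H_n\to H$ uniformly. So in both cases a subsequence of $\phi_n$ converges locally uniformly to a profile $\phi$ for $(v,\kappa)$.

Suppose that $s^-<\sigma<s^L$ and $g(\sigma,1)>v$. Then there is $T$ such that $g(\sigma,c(\zeta))>v_n$ for $\zeta\le-T$ and all large $n$. For large $n$ the function $\phi_n$ starts above $\sigma$: in the first case by \eqref{L}, and in the second because it starts at $s^L$. By A, $\phi_n>\sigma$ for $\zeta\le-T$. Hence $s^-\ge\sigma$, a contradiction. By continuity, the first inequality in \eqref{L} follows. The second is obtained by reversing the inequalities, and \eqref{R} by running the same argument backwards from the right end.
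\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{AMG} Adimurthi, S. Mishra, G.\,D. Veerappa Gowda, Optimal entropy solutions for conservation laws with discontinuous flux-functions, J. Hyperbolic Differ. Equ. 2 (2005).
\bibitem{AKR} B. Andreianov, K.\,H. Karlsen, N.\,H. Risebro, A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem{AMPZ} A.\,V. Azevedo, D. Marchesin, B. Plohr, K. Zumbrun, Nonuniqueness of solutions of Riemann problems, Z. Angew. Math. Phys. 47 (1996).
\bibitem{BEPR} F. Bakharev, A. Enin, Yu. Petrova, N. Rastegaev, Impact of dissipation ratio on vanishing viscosity solutions of the Riemann problem for chemical flooding model, arXiv:2111.15001.
\bibitem{DK} C.\,J. van Duijn, P. Knabner, Solute transport in porous media with equilibrium and non-equilibrium multiple-site adsorption: travelling waves, J. Reine Angew. Math. 415 (1991).
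\bibitem{EK} V.\,M. Entov, Z.\,A. Kerimov, Displacement of oil by an active solution with a nonmonotonic effect on the flow distribution function, Fluid Dynamics 21 (1986).
\bibitem{JW} T. Johansen, R. Winther, The solution of the Riemann problem for a hyperbolic system of conservation laws modeling polymer flooding, SIAM J. Math. Anal. 19 (1988).
\bibitem{LNOR} I.\,P. Longo, C. N\'u\~nez, R. Obaya, M. Rasmussen, Rate-induced tipping and saddle-node bifurcation for quadratic differential equations with nonautonomous asymptotic dynamics, SIAM J. Appl. Dyn. Syst. 20 (2021).
\bibitem{MR} S. Matveenko, N. Rastegaev, Kru\v zkov-type uniqueness theorem for the chemical flood conservation law system with local vanishing viscosity admissibility, arXiv:2406.05116.
\bibitem{PPM} Yu. Petrova, B. Plohr, D. Marchesin, Vanishing adsorption limit of Riemann problem solutions for the polymer model, arXiv:2211.10326.
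\bibitem{PR} Yu. Petrova, N. Rastegaev, Kru\v zkov-type uniqueness theorem for a non-monotone flow function case with application to Riemann problem solutions, arXiv:2512.07639.
\bibitem{Shen} W. Shen, On the uniqueness of vanishing viscosity solutions for Riemann problems for polymer flooding, Nonlinear Differ. Equ. Appl. 24 (2017), article 37.
\end{thebibliography}

\end{document}
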